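# Bias-free minimum disparity inference for conditional models in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hooker's central limit theorem for conditional minimum disparity estimators contains a bias term that is negligible essentially only when there is one continuous variable. We construct an estimator of the same parameter whose limit theorem, at and near the model, has no bias term and has the efficient variance. It needs no bandwidth, no smoothness in the data and no restriction on dimension. Under a tail condition on the score, and for continuous responses, we determine exactly how much misspecification such a theorem can tolerate. For light-tailed scores the critical Hellinger radius is $n^{-1/4}$ up to an explicit logarithm, whereas the classical theory stops at $n^{-1/2}$. The estimator attains the minimax rate without knowing the radius, satisfies a Hellinger oracle inequality with leading constant one, and resists adversarial leverage points.

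## 1. Introduction

Let $\phi_\theta(y|x)$ be a parametric conditional density with respect to $\nu$, and let $G$ be the unknown law of the covariate. For a convex function $\Gamma$, the minimum disparity parameter of a conditional density $f$ is
$$\theta_f\in\arg\min_\theta D(f,\theta),\qquad D(f,\theta)=\iint\Gamma\Big(\frac f{\phi_\theta}-1\Big)\phi_\theta\,d\nu\,dG .$$
We want a robust estimator such that, for $f=f_n$ at or near the model,
$$\sqrt n\,(\hat\theta-\theta_{f_n})\Rightarrow\mathcal N(0,I_{\theta_0}^{-1}),\tag{1}$$
where $I_\theta$ is the Fisher information.

### Previous results

* Hooker [12, Theorem 4.1] plugs a kernel estimate into $D$ and proves that $\sqrt n(\hat\theta-\theta_f-B_n)$ is asymptotically normal. He assumes a joint density with three bounded derivatives, and a covariate density bounded below on a compact support. The bias $B_n$, first noted in [19], is negligible essentially only for one continuous variable (two in a homoscedastic variant). His estimators are not robust to leverage points, and he leaves open the efficiency of a version that is.
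* Smoothing the model as well as the data [5, 17] avoids the bias, but in general gives up full efficiency.
* Beran [6, 7] and Rieder [16] construct one-step estimators from truncated scores that are optimal on neighbourhoods of radius $O(n^{-1/2})$. Bias-free efficiency on Hellinger balls of that radius is therefore classical.
* The $\rho$-estimators of Baraud, Birgé and Sart [2, 3] tolerate misspecification of any size, also in conditional models. Their squared Hellinger loss is at most a constant times the approximation error, plus a complexity term. For exponential-family regression the constant in [4] is 150. Efficiency of these and related estimators is known for correctly specified, sufficiently regular density models [3, 18].
* For linear regression, Gervini and Yohai [11] combine high breakdown with efficiency at the normal model.

### What is new

To my knowledge, the following results are new.

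1. One estimator satisfies (1), for all admissible disparities at once and in every dimension, on Hellinger balls of radius nearly $n^{-1/4}$ (Theorem 1).
2. For continuous responses and regular score tails, we find the exact critical radius for (1) and the minimax rate at every shrinking radius. The estimator attains this rate adaptively (Theorems 1 and 2).
3. The same estimator satisfies an oracle inequality with asymptotic constant 1 and the exact Fisher term, however slowly the misspecification vanishes. It remains efficient when nearly $\sqrt n$ pairs $(x,y)$ are replaced adversarially, and its asymptotic breakdown point is at least $1/2$ (Theorem 3).
4. At a fixed misspecified $\beta$-smooth law on a compact space of dimension $d$, the bias can be removed if $d<4\beta$, and in general cannot if $d>4\beta$ (Theorem 4). With Hooker's three derivatives this covers $d\le11$. This part applies methods of [9, 14].

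The estimators differ from Hooker's, but the target is his. Unlike those of [2–4], our upper bounds are asymptotic and concern regular models. We make no claim about computational cost.

The construction uses estimation by tests [8] with the statistic of [2], Le Cam's discretised one-step method, conditionally centred truncated scores [7, 13], and Lepski's method [15]. The key ingredient is a choice of Lepski thresholds that preserves efficiency; compare [10, §6.2], where adaptation loses it. Theorem 2 is in the spirit of the structure-agnostic lower bounds of [1].

## 2. Setting and main results

Let $\mathcal X,\mathcal Y$ be measurable spaces, $\nu$ a $\sigma$-finite measure on $\mathcal Y$, and $\Theta\subset\mathbb R^p$ open. Each $\phi_\theta$ is jointly measurable and is a probability density in $y$ for every $x$. Put
$$\mu=G\otimes\nu,\qquad P_f=f\mu,\qquad P_\theta=\phi_\theta\mu,\qquad \xi_\theta=\sqrt{\phi_\theta}.$$
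The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2(\mu)$. We write $\|g\|_\theta=\|g\xi_\theta\|$ and $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$.

The score $s_\theta(x,y)$ is a known measurable function, usually $\nabla_\theta\log\phi_\theta$. Put $u_\theta=s_\theta\xi_\theta$, $I_\theta=P_\theta s_\theta s_\theta^\top$, and
$$\pi_\theta(t)=P_\theta(|s_\theta|>t),\qquad \tau_\theta(t)^2=P_\theta|s_\theta|^2\mathbf 1\{|s_\theta|>t\},$$
$$Q_\theta(\alpha)=\inf\{t\ge1:\pi_\theta(t)\le \alpha\},\qquad \omega_\theta(\varepsilon)=\varepsilon^2Q_\theta(\varepsilon^2).$$

The basic assumption is:

**(R)** Near $\theta_0$, the map $\theta\mapsto\xi_\theta\in L_2(\mu)$ is continuously differentiable with derivative $u_\theta/2$. The matrix $I_{\theta_0}$ is nonsingular. For each $t>0$, $\inf_{|\theta-\theta_0|\ge t}H(P_\theta,P_{\theta_0})>0$.

For rates we use some of the following conditions, each on a neighbourhood of $\theta_0$.

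**(L)** The map $\theta\mapsto u_\theta$ is Lipschitz into $L_2(\mu)$.

**(T)** There is $A_0$ with $\tau_\theta(t)\le A_0\,t\sqrt{\pi_\theta(t)}$ for all $t\ge1$.

**(M)** For every $q$, $P_\theta|s_\theta|^q$ is bounded in $\theta$.

**Disparities.** Let $A(\delta)=(1+\delta)\Gamma'(\delta)-\Gamma(\delta)$ and $A(-1)=-\Gamma(-1)$. Call $\Gamma$ *admissible* if:

* it is convex and continuous on $[-1,\infty)$, and $C^3$ on $(-1,\infty)$;
* $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma''(0)=1$;
* $2(1+\delta)A'(\delta)-A(\delta)$ is bounded.

After normalisation, this includes Hellinger distance and the disparities of Hooker's condition (N4). Where $\phi_\theta=0$, the integrand of $D$ is defined by continuity.

**Data.** We allow both misspecification and adversarial corruption.

**(D)** Let $\vartheta_n\to\theta_0$ and $n^{-1/2}\le\varepsilon_n\to0$. Let $P_n$ be any law on $\mathcal X\times\mathcal Y$ with $H(P_n,P_{\vartheta_n})\le\varepsilon_n$. An i.i.d. sample of size $n$ is drawn from $P_n$. An adversary who sees it may replace up to $n\varepsilon_n^2$ pairs arbitrarily.

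Let $\mathbb P_n^\circ$ and $\mathbb P_n$ be the empirical measures before and after replacement.

### The estimator

Write $[v]_M=v\min(1,M/|v|)$. A *level* is one of the numbers $1,2,4,\dots$.

1. **Pilot.** Let $\Theta_n=\{\theta\in\Theta\cap n^{-1/2}\mathbb Z^p:|\theta|\le n\}$ and
$$\ell_{\theta,\theta'}=\frac{\xi_{\theta'}-\xi_\theta}{\xi_{\theta'}+\xi_\theta}\qquad(0/0=0).$$
Say that $\theta'$ *beats* $\theta$ if $\mathbb P_n\ell_{\theta,\theta'}\ge0$. Let $\tilde\theta$ minimise over $\Theta_n$ the quantity
$$\rho(\theta)=\max\{|\theta'-\theta|:\theta'\in\Theta_n\text{ beats }\theta\}.$$

2. **One step at each level.** Define
$$\psi_{\theta,M}(x,y)=[s_\theta(x,y)]_M-\int[s_\theta(x,y')]_M\,\phi_\theta(y'|x)\,d\nu(y'),$$
$$\hat J_M=\mathbb P_n[s_{\tilde\theta}]_M[s_{\tilde\theta}]_M^\top,\qquad \hat\theta_M=\tilde\theta+\big[\hat J_M^{-1}\mathbb P_n\psi_{\tilde\theta,M}\big]_1 .$$
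If $\hat J_M$ is singular, set $\hat\theta_M=\tilde\theta$.

3. **Choice of level.** Let $\hat v(M)$ be the minimum of $K^2\,\mathbb P_n(|s_{\tilde\theta}|>K)$ over levels $K\le M$. Let $\hat M$ be the largest level not exceeding $n$ such that
$$|\hat\theta_{\hat M}-\hat\theta_M|\le\hat v(M)/M\quad\text{for every level }M<\hat M .$$
Set $\hat\theta=\hat\theta_{\hat M}$.

The estimator does not use $G$, $\Gamma$, $\varepsilon_n$ or any constant in the assumptions.

### Results

Write $P_n=a_n^2\mu+P_n^\perp$, with $a_n\ge0$ and $P_n^\perp$ singular to $\mu$. Set
$$L_n=\vartheta_n+2I_{\vartheta_n}^{-1}\langle u_{\vartheta_n},a_n-\xi_{\vartheta_n}\rangle .$$

**Theorem 1.** Under (R) and (D),
$$\hat\theta=L_n+n^{-1/2}W_n+R_n,\qquad W_n\Rightarrow\mathcal N(0,I_{\theta_0}^{-1}),$$
where:

* (a) $R_n=o_P(\varepsilon_n)$;
* (b) under (L) and (T), $R_n=O_P(\omega_{\vartheta_n}(\varepsilon_n))$;
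* (c) under (L) and (M), $R_n=O_P(\varepsilon_n^{2-\delta})$ for every $\delta>0$.

If $P_n=P_{f_n}$ and $\Gamma$ is admissible, then $D(f_n,\cdot)$ has a minimiser for large $n$, and all of this holds with $L_n$ replaced by any minimiser $\theta_{f_n}$.

Thus (1) holds under (R) alone if $\varepsilon_n=O(n^{-1/2})$, in particular at the model. It holds in case (b) if $\sqrt n\,\omega_{\vartheta_n}(\varepsilon_n)\to0$, and in case (c) if $\varepsilon_n=O(n^{-1/4-\delta})$ for some $\delta>0$.

**Theorem 2.** Assume (R) and (L). Let $\mathcal Y$ be standard Borel, $\nu$ atomless and $\Gamma$ admissible. There are $c,\varepsilon_0>0$ such that, for all $n$, all $0<\varepsilon\le\varepsilon_0$ and every estimator $\check\theta$,
$$\sup_{f:\,H(P_f,P_{\theta_0})\le\varepsilon}P_f^n\big(|\check\theta-\theta_f|\ge c\,\omega_{\theta_0}(\varepsilon)\big)\ge\tfrac12 .$$
If $\varepsilon_n\to0$ and $\sqrt n\,\omega_{\theta_0}(\varepsilon_n)\not\to0$, then no estimator satisfies (1) for all sequences $f_n$ with $H(P_{f_n},P_{\theta_0})\le\varepsilon_n$.

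When (T) also holds, **(1) is therefore attainable on these balls if and only if $\sqrt n\,\omega_{\theta_0}(\varepsilon_n)\to0$**. Together with the usual parametric lower bound, the theorems give the minimax rate $n^{-1/2}+\omega_{\theta_0}(\varepsilon_n)$.

**Theorem 3.** Assume (R).

* (a) Let the data be i.i.d. from any $P_n$ with $H(P_n,P_{\theta_0})\to0$. Then
$$H^2(P_n,P_{\hat\theta})=(1+o_P(1))\inf_\theta H^2(P_n,P_\theta)+\frac{Z_n}{4n},\qquad Z_n\Rightarrow\chi^2_p .$$
* (b) Assume (L) and (T), and let $k_n\ge1$ pairs of a sample from $P_{\theta_0}$ be replaced adversarially. If $k_nQ_{\theta_0}(k_n/n)=o(\sqrt n)$, then $\sqrt n(\hat\theta-\theta_0)\Rightarrow\mathcal N(0,I_{\theta_0}^{-1})$.
* (c) Suppose $\langle\xi_\theta,\xi_{\theta_0}\rangle\to0$ as $|\theta|\to\infty$, and let $\eta<1/2$. There is $R<\infty$ such that, with $P_{\theta_0}^n$-probability tending to one, $|\hat\theta|\le R$ after every replacement of at most $\eta n$ pairs.

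**Examples.** Condition (T) holds in each of the following cases, if the bounds are uniform in $\theta$ and $t\ge1$.

| Tail of the score | Order of $\omega(\varepsilon)$ |
|---|---|
| bounded | $\varepsilon^2$ |
| $ce^{-Ct^\alpha}\le\pi_\theta(t)\le Ce^{-ct^\alpha}$ | $\varepsilon^2\log^{1/\alpha}(1/\varepsilon)$ |
| $\pi_\theta(t)\asymp t^{-q}$, $q>2$ | $\varepsilon^{2-2/q}$ |

For the second row, use $\tau(t)^2\le b^2t^2\pi(t)+\tau(bt)^2$ with a large constant $b$. The other rows are immediate.

Consider Gaussian linear regression with unknown log-scale and sub-Gaussian covariates with nonsingular $EXX^\top$. The score is $(Xe/\sigma,\,e^2-1)$ with $e$ standard normal, so $\alpha=1$. For any fixed number of covariates, (1) is attainable exactly when $\varepsilon_n=o(n^{-1/4}(\log n)^{-1/2})$. Efficiency survives $o(\sqrt n/\log n)$ arbitrary leverage points.

## 3. Preliminaries

Fix a small closed ball $V$ centred at $\theta_0$. Constants $c,C>0$ may change from line to line and do not depend on $n$. By (R), $I_\theta$ and $I_\theta^{-1}$ are bounded on $V$, and
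$$c\min(1,|\theta-\theta'|)\le\|\xi_\theta-\xi_{\theta'}\|\le C|\theta-\theta'|\qquad(\theta\in V,\ \theta'\in\Theta).\tag{2}$$

**Uniform integrability.** Uniformly in $\theta\in V$,
$$\tau_\theta(t)\to0\quad\text{if }t\to\infty\text{ or if }\pi_\theta(t)\to0 .\tag{3}$$
Indeed, let $\theta_m\to\theta$ in $V$ and $E_m=\{|s_{\theta_m}|>t_m\}$. In either case $P_{\theta_m}(E_m)\to0$, so $P_\theta(E_m)\to0$. Hence $\|u_{\theta_m}\mathbf 1_{E_m}\|\le\|u_{\theta_m}-u_\theta\|+\|s_\theta\mathbf 1_{E_m}\|_\theta\to0$. Compactness of $V$ gives (3).

**Truncated scores.** Differentiating $\int\mathbf 1_S(x)\xi_\theta^2\,d\mu=G(S)$ for measurable $S$ shows that $s_\theta$ has conditional mean zero given $x$. Conditional centring contracts $L_2(P_\theta)$. So, for $\theta\in V$ and real $M\ge1$,
$$P_\theta\psi_{\theta,M}=0,\qquad\|\psi_{\theta,M}\|_\infty\le2M,\qquad\|\psi_{\theta,M}-s_\theta\|_\theta\le\tau_\theta(M).\tag{4}$$

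**Tests.** For $b,b'\ge0$,
$$b^2\frac{b'-b}{b'+b}-\frac{b'^2-b^2}4=-\frac{(b'-b)^2(3b+b')}{4(b+b')}\le-\frac{(b'-b)^2}4 .$$
With $h=H(P_\theta,P_{\theta'})$, integration gives the first of the bounds
$$P_\theta\ell_{\theta,\theta'}\le-h^2/4,\qquad\|\ell_{\theta,\theta'}\|_\theta\le h,\qquad|\ell_{\theta,\theta'}|\le1.\tag{5}$$
The others are immediate. All three hold for any two conditional densities. Of any two grid points, one beats the other. Hence, for every $\theta_*\in\Theta_n$,
$$|\tilde\theta-\theta_*|\le\max\{\rho(\tilde\theta),\rho(\theta_*)\}=\rho(\theta_*).\tag{6}$$

**Change of measure.** Let $P=a^2\mu+P^\perp$ and $H=H(P,P_\theta)$. The identity $a^2-\xi^2=2\xi(a-\xi)+(a-\xi)^2$ and the triangle inequality give, for bounded $g$,
$$|Pg-P_\theta g-2\langle g\xi_\theta,a-\xi_\theta\rangle|\le H^2\|g\|_\infty,\qquad (P|g|^2)^{1/2}\le\|g\|_\theta+H\|g\|_\infty.\tag{7}$$

**Lemma.** Assume (D). Let $w\ge\varepsilon_n$ and $H(P_n,P_\theta)\le Bw$. Let $g$ be a nonrandom bounded function with at most $p^2$ real coordinates. With probability at least $1-2p^2e^{-nw^2}$,
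$$|\mathbb P_ng-P_ng|+|\mathbb P_ng-P_\theta g|\le C_B\big(w\|g\|_\theta+w^2\|g\|_\infty\big).\tag{8}$$

*Proof.* With this probability, Bernstein's inequality gives
$$|(\mathbb P_n^\circ-P_n)g|\le C\big(w(P_n|g|^2)^{1/2}+w^2\|g\|_\infty\big).$$
Also $|(\mathbb P_n-\mathbb P_n^\circ)g|\le2\varepsilon_n^2\|g\|_\infty$. Apply both parts of (7). ∎

**Disparities.** Put $F(a,b)=b^2\Gamma(a^2/b^2-1)$, so that $D(f,\theta)=\int F(\sqrt f,\xi_\theta)\,d\mu$. With $\delta=a^2/b^2-1$,
$$F_b=-2bA(\delta),\qquad F_{bb}=4(1+\delta)A'(\delta)-2A(\delta).$$
For $a=0$ we have $F=\Gamma(-1)b^2$. Thus $F_b$ is Lipschitz in $b$, uniformly in $a$, and $F$ extends continuously to $b=0$. Moreover,
$$c(a-b)^2\le F\le C(a-b)^2,\qquad|F_b+4(a-b)|\le C\min\{|a-b|,\ (a-b)^2/b\}.\tag{9}$$
To verify this, note that $F=F_b=0$ when $a=b$. So $|F_b|\le C|a-b|$ and $F\le C(a-b)^2$. Convexity gives $\Gamma(\delta)\ge c\min(\delta^2,|\delta|)\ge c(\sqrt{1+\delta}-1)^2$, which is the lower bound. The bound by $(a-b)^2/b$ follows from $A(\delta)=\delta+O(\delta^2)$ when $|a-b|\le b/2$, and from the bound by $|a-b|$ otherwise.

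Since $F_b$ is Lipschitz, $D(f,\cdot)$ is differentiable on $V$, with
$$\nabla_\theta D(f,\theta)=\tfrac12\langle F_b(\sqrt f,\xi_\theta),u_\theta\rangle=-P_\theta\big[A(f/\phi_\theta-1)s_\theta\big].\tag{10}$$

Finally, suppose $H(P_f,P_\vartheta)\le\varepsilon$, with $\varepsilon$ and $|\vartheta-\theta_0|$ small. By (9) and (2), $D(f,\theta)\le D(f,\vartheta)$ forces $|\theta-\vartheta|\le C\varepsilon$. Hence minimisers exist, and each satisfies
$$|\theta_f-\vartheta|\le C\varepsilon,\qquad\nabla_\theta D(f,\theta_f)=0.\tag{11}$$

## 4. Proof of Theorem 1

Drop the index $n$ from $\vartheta_n,\varepsilon_n,a_n,P_n$. Fix $\lambda\ge1$ and put $r=\lambda\varepsilon$, so that $nr^2\ge\lambda^2$. All statements are for large $n$.

### Step 1. The Gaussian term

Let $M^\circ=Q_\vartheta(\varepsilon^2)$ and $\psi^\circ=\psi_{\vartheta,M^\circ}$. Since $\pi_\vartheta(M^\circ)\le\varepsilon^2$, (3) gives $\tau_\vartheta(M^\circ)\to0$.

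For fixed $\eta>0$, eventually $\pi_\vartheta(\eta/\varepsilon)\le\varepsilon^2\tau_\vartheta(\eta/\varepsilon)^2/\eta^2\le\varepsilon^2$. Hence $\varepsilon M^\circ\to0$.

Define
$$W_n=\sqrt n\,I_\vartheta^{-1}(\mathbb P_n^\circ-P)\psi^\circ .$$
By (4) and (7), $P\psi^\circ\to0$ and $P\psi^\circ\psi^{\circ\top}\to I_{\theta_0}$. Also $\|\psi^\circ\|_\infty=o(\sqrt n)$. Lindeberg's theorem gives $W_n\Rightarrow\mathcal N(0,I_{\theta_0}^{-1})$.

### Step 2. The pilot

Let $\theta_*$ be a grid point nearest to $\vartheta$. Then $|\theta_*-\vartheta|\le\sqrt{p/n}$ and $H(P,P_{\theta_*})\le Cr$.

For $\theta'\in\Theta_n$ put $h=H(P_{\theta_*},P_{\theta'})$. Apply the Lemma to $\ell_{\theta_*,\theta'}$ with $w=c_1h$, where $c_1$ is a small constant. By (2), the requirement $w\ge r$ holds once $|\theta'-\theta_*|\ge Cr$. By (5), outside an event of probability $Ce^{-nc_1^2h^2}$,
$$\mathbb P_n\ell_{\theta_*,\theta'}\le-h^2/4+C(c_1+c_1^2)h^2<0 .$$
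By (2), these probabilities sum to at most
$$C\sum_{m\in\mathbb Z^p,\ |m|\ge\lambda}e^{-c|m|^2}+C|\Theta_n|e^{-cn}.$$
The size of $\Theta_n$ is polynomial in $n$. So (6) shows that, with probability at least $1-Ce^{-c\lambda^2}-o(1)$,
$$\tilde\theta\in\mathcal B:=\{\theta:|\theta-\vartheta|\le C_0r\}.$$
The constants here do not depend on $\lambda$.

### Step 3. A deterministic level

Let $\Lambda\ge1$ be a large constant, to be fixed in Steps 4 and 5. Fix $\theta\in\mathcal B$, write $\pi=\pi_\theta$ and $\tau=\tau_\theta$, and let $v(M)$ be the minimum of $K^2\pi(K)$ over levels $K\le M$. Then $v$ is nonincreasing and
$$\pi(M)\le v(M)\le M^2\pi(M)\le\tau(M)^2 .$$

Let $N=N(\theta)$ be the largest level such that
$$v(M)>\Lambda r\sqrt{MN}\,\tau(M)\qquad\text{for all levels }M<N.\tag{12}$$
The level $1$ qualifies vacuously. If $N\ge2$ qualifies, taking $M=N/2$ and using $\tau\ge\sqrt v$ gives
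$$(\Lambda rN)^2<2v(N/2),\qquad\pi(N/2)>\Lambda^2r^2.\tag{13}$$
In particular, a largest such level exists.

Since $2N$ does not qualify, some level $M_1\le N$ satisfies
$$v(M_1)\le\Lambda r\sqrt{2M_1N}\,\tau(M_1).\tag{14}$$
Define
$$\gamma_\theta=rN+\tau(N)+\sqrt{M_1/N}\,\tau(M_1),\qquad\kappa=\sup_{\theta\in\mathcal B}\|u_\theta-u_\vartheta\|,$$
$$\gamma=\kappa+\tau_\vartheta(M^\circ)+rM^\circ+\sup_{\theta\in\mathcal B}\gamma_\theta .$$
We will show that $|R_n|\le Cr\gamma$ with probability at least $1-Ce^{-c\lambda^2}-o(1)$. Since $\lambda$ is arbitrary, (a)–(c) then follow from the next step.

### Step 4. The size of $\gamma$

**(a) Always $\gamma\to0$.** Only $\sup\gamma_\theta$ needs attention. Take any sequence of points $\theta\in\mathcal B$. By passing to subsequences, we may assume that $N\to\infty$ or that $N$ is bounded.

If $N\to\infty$, then (13) gives $rN\le\sqrt2\,\tau(N/2)$. Also
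$$\sqrt{M_1/N}\,\tau(M_1)\le\max\{CN^{-1/4},\tau(\sqrt N)\}.$$
So $\gamma_\theta\to0$ by (3).

If $N$ is bounded, then $rN\to0$, and (14) gives $\pi(M_1)\le v(M_1)\to0$. By (3), $\tau(N)\le\tau(M_1)\to0$.

**(b) Under (L) and (T), $\gamma\le CrM^\circ$.** Here $\kappa\le Cr$ and $\tau_\vartheta(M^\circ)\le A_0\varepsilon M^\circ$.

For $K\le M$, (T) gives $\tau(M)^2\le\tau(K)^2\le A_0^2K^2\pi(K)$. Thus $\tau(M)^2\le A_0^2v(M)$. Inserting this in (14) gives $\tau(M_1)\le CrN$, so $\gamma_\theta\le CrN$.

It remains to compare $N$ with $M^\circ$. We have
$$\|u_\theta-[s_\vartheta]_{M^\circ}\xi_\theta\|\le\kappa+\tau_\vartheta(M^\circ)+M^\circ\|\xi_\theta-\xi_\vartheta\|\le C_1rM^\circ,$$
where $C_1$ does not depend on $\Lambda$ or $\lambda$. For $E=\{|s_\theta|>2M^\circ\}$ it follows that
$$2M^\circ\sqrt{P_\theta(E)}\le\|u_\theta\mathbf 1_E\|\le M^\circ\sqrt{P_\theta(E)}+C_1rM^\circ .$$
Hence $\pi(2M^\circ)\le C_1^2r^2$. Take $\Lambda\ge C_1$. Then (13) forces $N<4M^\circ$. Consequently $r\gamma\le C\lambda^2\omega_\vartheta(\varepsilon)$.

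**(c) Under (L) and (M), $\gamma=O(\varepsilon^{1-\delta})$ for every $\delta>0$.** Fix $q>2$. Markov's inequality and (13) give $N+M^\circ=O(\varepsilon^{-2/q})$. Hölder's inequality gives $\tau(t)\le C\pi(t)^{1/2-1/q}$. In particular, $\tau_\vartheta(M^\circ)=O(\varepsilon^{1-2/q})$.

By (14), $\pi(M_1)\le CrN\,\pi(M_1)^{1/2-1/q}$. Therefore
$$\tau(M_1)=O\big(\varepsilon^{(1-2/q)(q-2)/(q+2)}\big).$$
Since $\gamma_\theta\le rN+2\tau(M_1)$ and $\kappa\le Cr$, it suffices to take $q$ large.

### Step 5. The selected level is at least $N$

For levels $M\le N$ put $r_M=r\sqrt{N/M}$. For each $\theta\in\mathcal B\cap\Theta_n$, apply the Lemma:

* with $w=r_M$, for every level $M\le N$, to $\mathbf 1\{|s_\theta|>M\}$, $[s_\theta]_M[s_\theta]_M^\top$ and $\psi_{\theta,M}-\psi_{\theta,N}$;
* with $w=r$, to $\psi_{\theta,N}$ and $\psi_{\theta,N}-\psi^\circ$.

The total failure probability is at most
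$$C(nr^2)^{p/2}\sum_{j\ge0}e^{-2^jnr^2}\le Ce^{-\lambda^2/2}.$$
Work on the event that all these bounds hold and $\tilde\theta\in\mathcal B$. Put $\theta=\tilde\theta$ and $\Psi_M=\mathbb P_n\psi_{\theta,M}$. Until $\Lambda$ is fixed below, the constants do not depend on it.

First, for $M\le N$,
$$|\mathbb P_n(|s_\theta|>M)-\pi(M)|\le C(r_M\sqrt{\pi(M)}+r_M^2)\le\pi(M)/2+Cr_M^2 .$$
Multiply by $M^2$, use $Mr_M\le rN$, and take minima over levels. This gives
$$v(M)/2-C(rN)^2\le\hat v(M)\le2v(M)+C(rN)^2\qquad(M\le N).\tag{15}$$

Next let $J_M=P_\theta[s_\theta]_M[s_\theta]_M^\top$, so that $|J_M-I_\theta|\le\tau(M)^2$. For a unit vector $z$ and any $t\ge1$,
$$z^\top J_Mz\ge z^\top J_1z\ge t^{-2}\big(z^\top I_\theta z-\tau(t)^2\big).$$
By (3), the eigenvalues of all $J_M$ are bounded below by a positive constant. By (8) and Step 4(a),
$$|\hat J_M-J_M|\le C(r_MM+r_M^2M^2)\le CrN\to0 .$$
Hence $\hat J_M^{-1}$ is bounded, and $|\hat J_M^{-1}-I_\theta^{-1}|\le C(\tau(M)+rN)$.

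By (4) and (8), $|\Psi_N|\le Cr$ and $|\Psi_M-\Psi_N|\le C(r_M\tau(M)+r_M^2N)$. The map $[\cdot]_1$ is 1-Lipschitz and fixes $I_\theta^{-1}\Psi_N$. Therefore
$$|\hat\theta_M-\theta-I_\theta^{-1}\Psi_N|\le C\big(r_M\tau(M)+r_M^2N\big)\qquad(M\le N).\tag{16}$$

Now let $M<N$. By (12), $r_M\tau(M)\le v(M)/(\Lambda M)$. By (13), $Mr_M^2N=(rN)^2\le2v(M)/\Lambda^2$. The right side of (16) is nonincreasing in $M$, so (15) and (16) give
$$|\hat\theta_N-\hat\theta_M|\le\frac C\Lambda\,\frac{v(M)}M,\qquad\hat v(M)\ge\Big(\frac12-\frac C{\Lambda^2}\Big)v(M).$$
Fix $\Lambda$ so large that these imply $|\hat\theta_N-\hat\theta_M|\le\hat v(M)/M$. Since $N=o(1/r)$, we also have $N\le n$. Thus $\hat M\ge N$.

By the definition of $\hat M$, then (15) and (14),
$$|\hat\theta-\hat\theta_N|\le\frac{\hat v(N)}N\le\frac{2v(M_1)}N+Cr^2N\le Cr\gamma .$$
Combining this with (16) at $M=N$ and with $|I_\theta^{-1}-I_\vartheta^{-1}|\le C\kappa$, we obtain
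$$\hat\theta=\theta+I_\vartheta^{-1}\Psi_N+O(r\gamma).\tag{17}$$

### Step 6. The expansion

For every $\theta\in\mathcal B$ we have $\|a-\xi_\theta\|\le Cr$ and $\|\xi_\theta-\xi_\vartheta-\frac12u_\vartheta^\top(\theta-\vartheta)\|\le C\kappa r$. Hence
$$2\langle u_\theta,a-\xi_\theta\rangle=I_\vartheta(L_n-\theta)+O(\kappa r).\tag{18}$$
Also,
$$\|u_\theta-\psi^\circ\xi_\theta\|\le\kappa+\tau_\vartheta(M^\circ)+2M^\circ\|\xi_\theta-\xi_\vartheta\|\le C\gamma.\tag{19}$$

Take $\theta=\tilde\theta$ again and write
$$\Psi_N=P\psi_{\theta,N}+(\mathbb P_n-P)(\psi_{\theta,N}-\psi^\circ)+(\mathbb P_n-P)\psi^\circ .$$

* By (4), (7) and (18), the first term is $I_\vartheta(L_n-\theta)+O(r\gamma)$.
* By (4) and (19), $\|\psi_{\theta,N}-\psi^\circ\|_\theta\le C\gamma$ and $\|\psi_{\theta,N}-\psi^\circ\|_\infty\le2\gamma/r$. So the second term is $O(r\gamma)$ by (8).
* The third term is $n^{-1/2}I_\vartheta W_n+O(\varepsilon^2M^\circ)$.

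Substituting in (17) gives $|R_n|\le Cr\gamma$, as required.

### Step 7. The disparity parameter

Let $P=P_f$ and $\theta=\theta_f$. By (11), $\theta\in\mathcal B$ for a large fixed $\lambda$, and the gradient (10) vanishes at $\theta$.

Put $E=F_b(a,\xi_\theta)+4(a-\xi_\theta)$. By (9), $\|E\|\le Cr$ and $\int\xi_\theta|E|\,d\mu\le Cr^2$. Using (19),
$$4|\langle u_\theta,a-\xi_\theta\rangle|=|\langle u_\theta,E\rangle|\le2M^\circ\!\int\xi_\theta|E|\,d\mu+C\gamma\|E\|\le Cr\gamma .$$
By (18), $|\theta_f-L_n|\le Cr\gamma$. Step 4 completes the proof. ∎

**Remark (confidence sets).** Suppose $\varepsilon_n=o(n^{-1/4})$ and take $M=n^{1/4}$. The Lemma and the same union bound give $|\hat J_M-I_{\tilde\theta}|\le\tau_{\tilde\theta}(M)^2+C(rM+r^2M^2)\to0$. So $\hat J_M$ is consistent, and Wald confidence sets based on (1) need no bias correction.

## 5. Proof of Theorem 2

Write $P_0,\phi_0,s,\pi,\omega$ for the objects at $\theta_0$. We first prove the following.

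**Claim.** There is $c>0$ such that, for all small $\varepsilon$, all $n$, every event $E$ and every $\eta>0$, some conditional density $f$ satisfies
$$H(P_f,P_0)\le\varepsilon,\qquad|\theta_f-\theta_0|\ge2c\,\omega(\varepsilon),\qquad P_f^n(E)\ge P_0^n(E)-\eta .$$
The middle inequality holds for every minimiser $\theta_f$.

*A set with large score.* Let $Q=Q_{\theta_0}(\varepsilon^2)$. Fix $t_0\in(0,1]$ with $\pi(t_0)>0$, and assume $\varepsilon^2\le\pi(t_0)$. Then $\pi(t_0Q/2)\ge\varepsilon^2$. This follows from the definition of $Q$ if $Q\ge2$, and from the choice of $t_0$ otherwise.

So one of the $2p$ signed coordinates of $s$ exceeds $t_0Q/(2\sqrt p)$ on a set of probability at least $\varepsilon^2/(2p)$. Since $P_0$ is atomless, this set has a subset $B$ with
$$P_0(B)=\varepsilon^2/(2p),\qquad|P_0s\mathbf 1_B|\ge c\,\omega(\varepsilon).$$

*The alternatives.* Identify $\mathcal Y$ with a Borel subset of $\mathbb R$. Let
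$$U(x,y)=P_0\big(Y\le y\mid X=x,\ (X,Y)\in B\big),$$
with $U=0$ if $B$ has conditional probability zero at $x$. This function is measurable by Fubini's theorem. As $\nu$ is atomless, $U$ is uniform on $[0,1]$ given $X=x$ and $B$.

We have $\Gamma(-1)>0$, and (9) gives $A(m-1)=O(\sqrt m)$. Fix an integer $m$ such that
$$\bar A:=(1-1/m)A(-1)+A(m-1)/m<0 .$$
Divide $[0,1]$ into $k$ equal blocks, and each block into $m$ equal cells. Let $\sigma$ select one cell in each block. Let $\varrho_\sigma$ equal $m$ on the selected cells and $0$ elsewhere. Put
$$f_\sigma=\phi_0\big(\mathbf 1_{B^c}+\varrho_\sigma(U)\mathbf 1_B\big).$$
This is a conditional density, and $H^2(P_{f_\sigma},P_0)\le2P_0(B)\le\varepsilon^2$.

*Separation.* By (10) and $A(0)=0$,
$$\nabla_\theta D(f_\sigma,\theta_0)=-\int_0^1A(\varrho_\sigma(t)-1)\,j(t)\,dt,\qquad j(t)=P_0(B)\,E_0[s\mid U=t,B].$$
The bounded function $A(\varrho_\sigma-1)$ has average $\bar A$ on every block. Approximating $j$ in $L_1$ by continuous functions shows that the gradient tends to $-\bar A\,P_0s\mathbf 1_B$ as $k\to\infty$, uniformly in $\sigma$.

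By (9), (10), (L) and the Lipschitz property of $F_b$, the map $\nabla_\theta D(f,\cdot)$ is Lipschitz on $V$, uniformly in $f$. By (11) it vanishes at $\theta_f\in V$. Hence, after adjusting $c$, we have $|\theta_{f_\sigma}-\theta_0|\ge2c\,\omega(\varepsilon)$ for all large $k$ and all $\sigma$.

*Indistinguishability.* Choose the cells independently and uniformly. The mixture of the laws $P_{f_\sigma}^n$ has density $E_\sigma\prod_{i:(X_i,Y_i)\in B}\varrho_\sigma(U_i)$ with respect to $P_0^n$. This equals one unless two observations in $B$ have $U$-values in the same block. That event has $P_0^n$-probability at most $n^2/k$. So some $\sigma$ satisfies $P_{f_\sigma}^n(E)\ge P_0^n(E)-n^2/k$. Taking $k$ large proves the Claim.

For the first assertion, note that $\theta_{\phi_0}=\theta_0$, and take $E=\{|\check\theta-\theta_0|<c\,\omega(\varepsilon)\}$. If $P_0^n(E)\le1/2$, use $f=\phi_0$. Otherwise the Claim gives $f$ with $P_f^n(E)\ge1/2$, and $|\check\theta-\theta_f|\ge c\,\omega(\varepsilon)$ on $E$.

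For the second assertion, suppose $\check\theta$ satisfies (1) for all the stated sequences. Pass to a subsequence on which $\sqrt n\,\omega(\varepsilon_n)$ is bounded away from zero. Let $Z$ be standard normal in $\mathbb R^p$ and
$$E_n=\{|\sqrt n\,I_{\theta_0}^{1/2}(\check\theta-\theta_0)|\le1\}.$$
Then $P_0^n(E_n)\to\Pr(|Z|\le1)$. Choose $f_n$ by the Claim with $\eta=1/n$. Weak convergence to $Z$ is uniform over balls, so (1) gives $P_{f_n}^n(E_n)=\Pr(|Z+z_n|\le1)+o(1)$, with $|z_n|$ bounded away from zero. The upper limit is strictly less than $\Pr(|Z|\le1)$, contradicting the Claim. ∎

## 6. Proof of Theorem 3

**(a)** By (2), for large $n$ the infimum is attained at some $\vartheta=\vartheta_n\to\theta_0$. The first-order condition is $\langle u_\vartheta,a_n-\xi_\vartheta\rangle=0$, so $L_n=\vartheta$.

Apply Theorem 1(a) with $\varepsilon_n=\max\{H(P_n,P_\vartheta),n^{-1/2}\}$. In $L_2(\mu)$,
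$$\xi_{\hat\theta}-\xi_\vartheta=\tfrac12n^{-1/2}u_\vartheta^\top W_n+o_P(\varepsilon_n).$$
The leading term is orthogonal to $a_n-\xi_\vartheta$. Hence
$$H^2(P_n,P_{\hat\theta})=H^2(P_n,P_\vartheta)+\frac{W_n^\top I_\vartheta W_n}{4n}+o_P(\varepsilon_n^2),$$
which gives the assertion.

**(b)** Apply Theorem 1(b) with $\vartheta_n=\theta_0$, $P_n=P_{\theta_0}$ and $\varepsilon_n^2=k_n/n$.

**(c)** Let $\theta_*$ be a grid point nearest to $\theta_0$. Since $(1+\ell_{\theta_*,\theta'})\xi_{\theta_*}^2\le2\xi_{\theta'}\xi_{\theta_*}$, we have $P_{\theta_*}\ell_{\theta_*,\theta'}\le-1+2\langle\xi_{\theta'},\xi_{\theta_*}\rangle$.

Use $H(P_{\theta_*},P_{\theta_0})\to0$, Hoeffding's inequality and a union bound over $\Theta_n$. Uniformly in $\theta'\in\Theta_n$ and in the replacement,
$$\mathbb P_n\ell_{\theta_*,\theta'}\le-1+2\eta+2\langle\xi_{\theta'},\xi_{\theta_0}\rangle+o_P(1).$$
With probability tending to one, this is negative for all $\theta'$ outside a fixed ball. Then (6) bounds $\tilde\theta$, and $|\hat\theta-\tilde\theta|\le1$. ∎

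## 7. Fixed misspecification

Hooker's theorem also covers a fixed law outside the model. By Theorem 2, a uniform result there needs further assumptions, such as smoothness.

For Theorem 4, let each of $\mathcal X,\mathcal Y$ be the product of a unit cube and a finite set. Let the total dimension be $d\ge1$, and let the reference measures be Lebesgue times counting measure. For a positive bounded function $g(x,y)$ put
$$h_g(x)=\int g\,dy,\qquad\mathcal D(g,\theta)=\int F\big(\sqrt g,\sqrt{h_g\phi_\theta}\big),\qquad\Phi(g)=\arg\min_\theta\mathcal D(g,\theta).$$
If $g$ is a joint density, then $\Phi(g)=\theta_f$ for $f=g/h_g$ and $dG=h_g\,dx$.

**(F)** The data are i.i.d. with a density $g$ that is bounded away from zero and $\beta$-Hölder on each cube. The minimum of $\mathcal D(g,\cdot)$ has nonsingular Hessian and is strictly below the infimum outside each neighbourhood of $\Phi(g)$. The function $\Gamma$ is admissible and $C^4$ on $(-1,\infty)$. Near $\Phi(g)$, the map $\theta\mapsto\log\phi_\theta$ is $C^4$ into the bounded measurable functions with the supremum norm.

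Unlike Hooker's assumptions, (F) requires a bounded response.

**Theorem 4.** Assume (F).

* (a) If $d<4\beta$, there is an estimator $\check\theta$, depending only on the model, $\Gamma$ and $\beta$, such that $\sqrt n(\check\theta-\Phi(g))\Rightarrow\mathcal N(0,\operatorname{Var}\chi_g)$. Here $\chi_g$ is the influence function of $\Phi$.
* (b) Let $d>4\beta$ and let $y$ have a continuous coordinate. Suppose that, at $\theta=\Phi(g)$, the function $A''(f/\phi_\theta-1)\nabla_\theta\log\phi_\theta$ is continuous and nonzero at some point. Then over the densities in any $\beta$-Hölder ball around $g$, no estimator of $\Phi$ converges uniformly faster than $n^{-4\beta/(4\beta+d)}$, which is slower than $n^{-1/2}$.

*Proof.* **Smoothness of $\Phi$.** The map $\mathcal D$ is $C^4$ near $(g,\Phi(g))$ for the supremum norm. Since $F$ is continuous and homogeneous of degree two, as $\|g'-g\|_\infty\to0$ we have
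$$|\mathcal D(g',\theta)-\mathcal D(g,\theta)|\le o(1)\int(g+h_g\phi_\theta)=o(1)$$
uniformly in $\theta$. So global minimisers stay near $\Phi(g)$. The implicit function theorem, applied to $\Xi=\nabla_\theta\mathcal D$, shows that $\Phi$ is $C^3$ near $g$, with
$$\Phi'\Delta=-(\partial_\theta\Xi)^{-1}\partial_g\Xi[\Delta],\qquad\Phi''[\Delta_1,\Delta_2]=-(\partial_\theta\Xi)^{-1}\Xi''\big[(\Delta_1,\Phi'\Delta_1),(\Delta_2,\Phi'\Delta_2)\big].$$

The first expression integrates bounded functions against $\Delta$ and $h_\Delta$. So $\Phi'(g')\Delta=\int\chi_{g'}\Delta$, where $g'\mapsto\chi_{g'}$ is continuous in the supremum norm.

The second expression integrates bounded functions against products of one of $\Delta_1,h_{\Delta_1},\Phi'\Delta_1$ with one of $\Delta_2,h_{\Delta_2},\Phi'\Delta_2$. So it is bounded by $C\|\Delta_1\|_2\|\Delta_2\|_2$, uniformly near $g$.

**(a)** We follow Laurent [14]. From the first $m=\lceil n/\log n\rceil$ observations, form the projection estimator $\hat g$ on piecewise polynomials of degree $\lfloor\beta\rfloor$. Use a dyadic partition with order $(m/\log m)^{d/(2\beta+d)}$ cells. Taylor's formula and Bernstein's inequality give the classical bound for $\Delta=g-\hat g$:
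$$\|\Delta\|_\infty=O_P\big((\log m/m)^{\beta/(2\beta+d)}\big)=o_P(n^{-1/6}).$$
The last equality uses $d<4\beta$. The objects below are thus defined with probability tending to one; otherwise define $\check\theta$ arbitrarily.

Work with one coordinate of $\Phi$. Let $\mathsf S$ be the bounded self-adjoint operator on $L_2$ representing $\Phi''(\hat g)$. Then
$$\Phi(g)=\Phi(\hat g)+\int\chi_{\hat g}\Delta+\tfrac12\int\Delta\,\mathsf S\Delta+o_P(n^{-1/2}).$$

Let $\Pi$ project onto the piecewise polynomials on a finer dyadic partition, a space of dimension $k\asymp n/\log n$. Put
$$\mathsf K=\mathsf S-\Pi^\perp\mathsf S\Pi^\perp=\Pi\mathsf S+\Pi^\perp\mathsf S\Pi .$$
This operator has rank at most $2k$ and bounded norm. So it has a symmetric kernel $K$ with $\iint K^2\le Ck$. Since $\Pi\hat g=\hat g$,
$$\Big|\int\Delta(\mathsf S-\mathsf K)\Delta\Big|\le C\|\Pi^\perp g\|_2^2\le Ck^{-2\beta/d}=o(n^{-1/2}).$$

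Let $\mathbb P'$ be the empirical measure of the remaining observations, and $U_K$ the average of $K$ over their distinct pairs. Define
$$\check\theta=\Phi(\hat g)+\mathbb P'\chi_{\hat g}-\int\chi_{\hat g}\hat g+\tfrac12\Big(U_K-2\mathbb P'\mathsf K\hat g+\int\hat g\,\mathsf K\hat g\Big).$$
Given $\hat g$, the last bracket has mean $\int\Delta\,\mathsf K\Delta$. The linear part of its Hoeffding decomposition is $2(\mathbb P'-P)\mathsf K\Delta$, where $P$ has density $g$. Its variance is therefore at most $C(\|\Delta\|_2^2/n+k/n^2)=o_P(1/n)$.

Since $\|\chi_{\hat g}-\chi_g\|_\infty=o_P(1)$, we obtain $\check\theta-\Phi(g)=(\mathbb P'-P)\chi_g+o_P(n^{-1/2})$. The central limit theorem gives (a).

**(b)** We use a perturbation as in [9]. Fix $\theta=\Phi(g)$, and write $\delta=f/\phi_\theta-1$ and $s=\nabla_\theta\log\phi_\theta$. Choose a cube on which one coordinate of $A''(\delta)s$ has constant sign and is bounded away from zero. Divide it into $k\asymp n^{2d/(4\beta+d)}$ congruent subcubes.

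Inside subcube $j$ place a rescaled copy $b_j$ of a fixed smooth bump of height one that integrates to zero along a continuous $y$-coordinate. For independent uniform signs $\sigma_j$ and a small constant $c_0$, put
$$g_\sigma=g+\zeta\sum_j\sigma_jb_j,\qquad\zeta=c_0k^{-\beta/d}.$$
These are densities in the given Hölder ball, and $h_{g_\sigma}=h_g$. Taylor expansion gives
$$-\Xi(g_\sigma,\theta)=\zeta\sum_j\sigma_j\int A'(\delta)\,s\,b_j+\frac{\zeta^2}2\sum_j\int\frac{A''(\delta)\,s\,b_j^2}{h_g\phi_\theta}+O(\zeta^3).$$
The first term has mean zero and variance $O(\zeta^2/k)=o(\zeta^4)$. The second has norm at least $c\zeta^2$. Since $\Xi$ is locally Lipschitz and $\Xi(g_\sigma,\Phi(g_\sigma))=0$, we get $|\Phi(g_\sigma)-\Phi(g)|\ge c\zeta^2$ for all but a vanishing fraction of the $\sigma$.

The $\chi^2$-divergence of the mixture of the $n$-fold products from $P^n$ is
$$E_{\sigma,\sigma'}\Big(1+\zeta^2\sum_j\sigma_j\sigma_j'\int\frac{b_j^2}g\Big)^n-1\le\cosh^k(Cn\zeta^2/k)-1\le e^{Cn^2\zeta^4/k}-1\le e^{Cc_0^4}-1 .$$
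For small $c_0$ the total variation distance is at most $1/2$. So every estimator errs by at least $c\zeta^2/2$ with probability at least $1/4-o(1)$, under $g$ or under some $g_\sigma$. Finally, $\zeta^2\asymp n^{-4\beta/(4\beta+d)}$. ∎

One estimator can serve both regimes. Let $\check\theta$ be any estimator, for example that of Theorem 4(a) or Hooker's. Let $\hat f$ be a conditional density estimate computed from the first half of the sample, and let $\mathbb P'$ be the empirical measure of the second half. Put
$$\ell_\theta=\frac{\sqrt{\hat f}-\xi_\theta}{\sqrt{\hat f}+\xi_\theta},\qquad S_n=\min_{\theta\in\Theta_n}\mathbb P'\ell_\theta .$$
Set $\theta^\sharp=\check\theta$ if $S_n>1/\log n$, and $\theta^\sharp=\hat\theta$ otherwise.

**Proposition 5.**

* (a) Under (R) and (D), without replacements and with $\varepsilon_n^2\log n\to0$, we have $\theta^\sharp=\hat\theta$ with probability tending to one.
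* (b) Under a fixed $P_f$ with $\inf_\theta H(P_f,P_\theta)>0$ and $H(P_{\hat f},P_f)=o_P(1)$, we have $\theta^\sharp=\check\theta$ with probability tending to one.

*Proof.* Condition on $\hat f$.

(a) Let $\theta_*$ be a grid point nearest to $\vartheta_n$. Put $h=H(P_{\hat f},P_{\theta_*})$ and $H=H(P_n,P_{\theta_*})=O(\varepsilon_n)$. By (5) and (7), $P_n\ell_{\theta_*}\le-h^2/4+2hH+H^2\le5H^2$. Thus $S_n\le O(\varepsilon_n^2)+O_P(n^{-1/2})$.

(b) By (5) with the roles reversed, $P_{\hat f}\ell_\theta\ge H^2(P_{\hat f},P_\theta)/4$. Also $|(P_f-P_{\hat f})\ell_\theta|\le2H(P_f,P_{\hat f})$. Hoeffding's inequality and a union bound over $\Theta_n$ give $S_n\ge\frac14\inf_\theta H^2(P_f,P_\theta)-o_P(1)$. ∎

Hooker's kernel estimate is $L_1$-consistent under his assumptions [12, Theorem 2.3], so it can serve as $\hat f$. The estimator $\theta^\sharp$ then keeps whatever limit theorem $\check\theta$ has at a fixed law separated from the model. At and near the model it satisfies the bias-free theorem (1) in every dimension.
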